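\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathscr F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\Large\textbf{A short proof of the existence of symmetrized time delay}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of G\'erard and Tiedra de Aldecoa on the symmetrized time
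delay for dilated non-spherical regions. An exact identity splits the probability of finding a
free particle in the region into three terms. The time integral of the first is explicit, the
second produces the time delay formula, and the third disappears in the limit. The same
argument gives the time delay up to an error $o(1)$ for regions with no symmetry at all.
\end{abstract}

\section{Introduction}

The subject of this note is a theorem of G\'erard and Tiedra de Aldecoa \cite[Thm.~4.6]{GT},
which asserts that the symmetrized time delay of a two-body scattering process exists for a
large class of dilated regions, and computes it. We give a simpler proof, with the following
features:
\begin{enumerate}
\item[(A)] It rests on one algebraic identity. The only estimate applied to the free dynamics is
$|\ee^{\ii\theta}-1|\le\min\{2,|\theta|\}$.
\item[(B)] It covers all the regions and all the states allowed in \cite{GT}. The local
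smoothness hypothesis made there is not needed.
\item[(C)] It gives the time delay up to $o(1)$ for every bounded open set containing the
origin, whether or not the limit exists.
\end{enumerate}

The setting is as follows. In $\cH:=\mathsf L^2(\R^d)$, $d\ge1$, let $Q$ and $P=-\ii\nabla$ be
the position and momentum operators, let $H_0:=P^2/2$, and let $H$ be a selfadjoint operator.
We write $W^\pm:=\textrm{s-}\lim_{t\to\pm\infty}\ee^{\ii tH}\ee^{-\ii tH_0}$ for the wave
operators and $S:=(W^+)^*W^-$ for the scattering operator. Throughout, $\Sigma\subset\R^d$ is a
bounded open set containing $0$, and $\one_\Sigma$ is its characteristic function. The free and
the full sojourn times in $r\Sigma$, $r>0$, of an incoming state $\varphi$ are
\[
T^0_r(\varphi):=\int_\R\dd t\,\big\|\one_\Sigma(Q/r)\ee^{-\ii tH_0}\varphi\big\|^2,\qquad
T_r(\varphi):=\int_\R\dd t\,\big\|\one_\Sigma(Q/r)\ee^{-\ii tH}W^-\varphi\big\|^2.
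\]
The usual and the symmetrized time delays are respectively
\[
\tau^{\rm in}_r(\varphi):=T_r(\varphi)-T^0_r(\varphi),\qquad
\tau_r(\varphi):=T_r(\varphi)-\tfrac12\big[T^0_r(\varphi)+T^0_r(S\varphi)\big].
\]

For balls, $\tau^{\rm in}_r(\varphi)$ converges to the Eisenbud-Wigner time delay
\cite{AC,ACS}; for other shapes it diverges in general \cite{SM}. The symmetrized definition
comes from multichannel scattering \cite{Smith,Martin}, and its convergence for non-spherical
regions was established in \cite{GT}. That result is applied to potential scattering in
\cite{T08}. The formula for free sojourn times on which it depends has been extended to much
more general free Hamiltonians in \cite{T09,RT}, but with an even Schwartz function in place of
$\one_\Sigma$. To our knowledge, the argument of \cite{GT} has remained the only proof for
general sets $\Sigma$.

We keep two ingredients of that argument. One is the reduction to free sojourn times, a standard
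step (see also \cite{AC}). The other is the Alsholm-Kato formula \cite{AK}, which expresses the
free evolution of $\one_\Sigma(Q/r)$ through the unitary operator $\ee^{\ii Q^2/2t}$. What we
replace is the technical core of \cite{GT}, the passage to the limit in the free sojourn times.
We expand exactly in $u_t=(\ee^{\ii Q^2/2t}-1)\psi$, where $\psi$ is the free state, after
subtracting a suitable scalar from the localization operator. The term linear in $u_t$ then
vanishes unless $|t|$ is comparable to $r$, and the quadratic term is bounded by the integrable
function $\|u_t\|^2$. Remark \ref{comparison} compares the two proofs in more detail.

Section \ref{averages} introduces the averages of $\one_\Sigma$ that enter the formulas. Section
\ref{sojourn} contains the reduction to free motion, and Section \ref{delay} the main result,
Theorem \ref{main}. The expansion of the free sojourn times is proved in the appendix. We use no
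result of \cite{GT} without proving it.

\section{Averages of the characteristic function}\label{averages}

For $\mu\in\R$ and $x\in\R^d$ put
\[
k_\mu(x):=\one_\Sigma(\mu x)-\one_{[-1,1]}(\mu).
\]
Then $|k_\mu|\le1$ and $k_\mu(-x)=k_{-\mu}(x)$. For $x\ne0$ put
\[
L_\Sigma(x):=\int_0^\infty\dd\mu\,\one_\Sigma(\mu x),\qquad
R_\Sigma(x):=\int_0^\infty\frac{\dd\mu}\mu\,k_\mu(x),
\]
and
\[
M_\Sigma(x):=L_\Sigma(x)-L_\Sigma(-x),\qquad
G_\Sigma(x):=\tfrac12\big[R_\Sigma(x)+R_\Sigma(-x)\big].
\]
This way of writing $R_\Sigma$ is taken from \cite[Sec.~2]{T09}. It agrees with the definition
$\lim_{\varepsilon\searrow0}\big(\int_\varepsilon^\infty\frac{\dd\mu}\mu\one_\Sigma(\mu x)
+\ln\varepsilon\big)$ used in \cite{GT}, because
$\int_\varepsilon^1\frac{\dd\mu}\mu=-\ln\varepsilon$. In this notation, the geometric hypothesis
of \cite{GT} reads:

\begin{assumption}\label{balanced}
$M_\Sigma(x)=0$ for all $x\ne0$.
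\end{assumption}

\noindent
It holds for instance when $\Sigma=-\Sigma$. The next lemma does not require it.

\begin{lemma}\label{window}
\begin{enumerate}
\item[(a)] For each compact set $C\subset\R^d\setminus\{0\}$ there is $c>1$ such that $k_\mu$
vanishes on $C$ whenever $|\mu|\notin[1/c,c]$. In particular, $L_\Sigma$ and $R_\Sigma$ are
well defined, and bounded on $C$.
\item[(b)] $G_\Sigma(x)=G_\Sigma(x/|x|)-\ln|x|$ for all $x\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $|\mu|$ small one has $\mu C\subset\Sigma$, so both terms of $k_\mu$ equal $1$ on $C$.
For $|\mu|$ large one has $\mu C\cap\Sigma=\varnothing$, so both equal $0$. It follows that
$L_\Sigma\le c$ and $|R_\Sigma|\le2\ln c$ on $C$.

(b) For $\lambda>0$, a change of variable gives
\[
R_\Sigma(\lambda x)
=\int_0^\infty\frac{\dd\mu}\mu\big[\one_\Sigma(\mu x)-\one_{[0,\lambda]}(\mu)\big]
=R_\Sigma(x)-\ln\lambda.\qedhere
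\]
\end{proof}

\section{Symmetrized time delay}

\subsection{Sojourn times}\label{sojourn}

Our only standing hypothesis on $H$ is the following.

\begin{assumption}\label{waves}
The wave operators $W^\pm$ exist and are complete.
\end{assumption}

\noindent
Thus $S$ is unitary, it commutes with $H_0$, and $W^-=W^+S$.

\begin{definition}
$\cD$ is the set of vectors $\psi$ in the domain of $Q^2$ whose Fourier transform $\cF\psi$ has
compact support in $\R^d\setminus\{0\}$.
\end{definition}

\noindent
The set $\cD_2$ of \cite{GT} is the subset of $\cD$ obtained by requiring in addition that the
energy support avoid the eigenvalues of $H$.

We split the free sojourn time into its future and past parts, $T^0_r=T^+_r+T^-_r$, where
\[
T^\pm_r(\psi):=\int_{\R_\pm}\dd t\,\big\|\one_\Sigma(Q/r)\ee^{-\ii tH_0}\psi\big\|^2.
\]
The following lemma is a reformulation of \cite[Lemma~4.3]{GT}, with the same proof.

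\begin{lemma}\label{reduction}
Under Assumption \ref{waves}, let $\varphi\in\cH$ satisfy
\begin{equation}\label{L1}
\int_{\R_-}\dd t\,\big\|(W^--1)\ee^{-\ii tH_0}\varphi\big\|
+\int_{\R_+}\dd t\,\big\|(W^+-1)\ee^{-\ii tH_0}S\varphi\big\|<\infty,
\end{equation}
and suppose that $T^-_r(\varphi)$ and $T^+_r(S\varphi)$ are finite for all $r$. Then
$T_r(\varphi)$ is finite, and
\[
T_r(\varphi)=T^-_r(\varphi)+T^+_r(S\varphi)+o(1)\qquad(r\to\infty).
\]
\end{lemma}

\begin{proof}
Let $\Phi(t):=\ee^{-\ii tH}W^-\varphi$. Let $\Phi_0(t):=\ee^{-\ii tH_0}\varphi$ for $t<0$ and
$\Phi_0(t):=\ee^{-\ii tH_0}S\varphi$ for $t>0$. The intertwining relations give
$\Phi(t)=W^\pm\Phi_0(t)$ for $\pm t>0$, so \eqref{L1} says that $\|\Phi(t)-\Phi_0(t)\|$ is
integrable on $\R$. Both vectors have norm $\|\varphi\|$. Hence the difference
\[
\|\one_\Sigma(Q/r)\Phi(t)\|^2-\|\one_\Sigma(Q/r)\Phi_0(t)\|^2
\]
is bounded in modulus by $2\|\varphi\|\,\|\Phi(t)-\Phi_0(t)\|$, and it tends to $0$ as
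$r\to\infty$ for each $t\neq0$. Its integral over $\R$ is therefore finite and tends to $0$.
\end{proof}

\subsection{Time delay}\label{delay}

The scalar product $(\cdot,\cdot)$ is linear in its second argument. Commutators are understood
in the form sense, as in \cite{GT}. Namely, if $g$ is a real Borel function which is locally
bounded on $\R^d\setminus\{0\}$, and $\psi\in\cD$, then
\begin{align}
\big(\psi,\ii[Q^2,g(P)]\psi\big)
&:=\ii\big(Q^2\psi,g(P)\psi\big)-\ii\big(g(P)\psi,Q^2\psi\big)\nonumber\\
&\phantom{:}=-2\im\big(Q^2\psi,g(P)\psi\big).\label{form}
\end{align}
If $A$ is an operator or a quadratic form defined on $\cD$, and $\varphi,S\varphi\in\cD$, then
\[
\big(\varphi,S^*[A,S]\varphi\big):=(S\varphi,AS\varphi)-(\varphi,A\varphi).
\]
We also need the symmetric operator
$A_0:=\frac12\big(\frac P{P^2}\cdot Q+Q\cdot\frac P{P^2}\big)$, defined on $\cD$.

The following expansion is the main step. It concerns only the free motion, and it is proved in
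the appendix.

\begin{proposition}\label{expansion}
For each $\psi\in\cD$ the times $T^\pm_r(\psi)$ are finite, and as $r\to\infty$
\begin{equation}\label{twoterms}
T^\pm_r(\psi)=r\big(\psi,L_\Sigma(\pm P)\psi\big)
\mp\tfrac12\big(\psi,\ii[Q^2,R_\Sigma(\pm P)]\psi\big)+o(1).
\end{equation}
\end{proposition}

The last sentence of the next theorem contains \cite[Thm.~4.6]{GT}.

\begin{theorem}\label{main}
Let $\Sigma$ be a bounded open set containing $0$, and let Assumption \ref{waves} hold. Let
$\varphi\in\cD$ satisfy \eqref{L1} and $S\varphi\in\cD$. Then, as $r\to\infty$,
\begin{equation}\label{general}
\tau_r(\varphi)=\tfrac r2\big(\varphi,S^*[M_\Sigma(P),S]\varphi\big)+\tau_\Sigma(\varphi)+o(1),
\end{equation}
where
\begin{equation}\label{formula}
\tau_\Sigma(\varphi):=
-\tfrac12\big(\varphi,S^*\big[\ii\big[Q^2,G_\Sigma\big(\tfrac P{|P|}\big)\big],S\big]\varphi\big)
-\big(\varphi,S^*[A_0,S]\varphi\big).
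\end{equation}
In particular, under Assumption \ref{balanced} the limit $\lim_{r\to\infty}\tau_r(\varphi)$
exists and equals $\tau_\Sigma(\varphi)$.
\end{theorem}

\begin{proof}
By Proposition \ref{expansion} and Lemma \ref{reduction}, all the sojourn times are finite and
\[
\tau_r(\varphi)=\tfrac12\big[T^+_r(S\varphi)-T^-_r(S\varphi)\big]
-\tfrac12\big[T^+_r(\varphi)-T^-_r(\varphi)\big]+o(1).
\]
For $\psi=\varphi$ and for $\psi=S\varphi$, Formula \eqref{twoterms} gives
\[
T^+_r(\psi)-T^-_r(\psi)
=r\big(\psi,M_\Sigma(P)\psi\big)-\big(\psi,\ii[Q^2,G_\Sigma(P)]\psi\big)+o(1).
\]
In view of Lemma \ref{window}.(b), it only remains to check the known identity (see
\cite[Sec.~2]{AC})
\begin{equation}\label{log}
\big(\psi,\ii[Q^2,-\ln|P|]\psi\big)=2(\psi,A_0\psi),\qquad\psi\in\cD.
\end{equation}
Take a real $g\in C^\infty_{\rm c}(\R^d)$ equal to $-\ln|\cdot|$ near the support of $\cF\psi$.
Since $Q_jg(P)\psi=g(P)Q_j\psi+\ii(\partial_jg)(P)\psi$ and $(Q_j\psi,g(P)Q_j\psi)$ is real,
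\begin{align*}
\im\big(Q^2\psi,g(P)\psi\big)&=\sum_j\re\big(Q_j\psi,(\partial_jg)(P)\psi\big)\\
&=-\sum_j\re\big(Q_j\psi,\tfrac{P_j}{P^2}\psi\big)=-(\psi,A_0\psi).
\end{align*}
By \eqref{form}, this is \eqref{log}.
\end{proof}

\begin{remark}
For a given $\varphi$ as in Theorem \ref{main} and an arbitrary $\Sigma$, Formula
\eqref{general} shows that $\tau_r(\varphi)$ converges if and only if
$(\varphi,S^*[M_\Sigma(P),S]\varphi)=0$, and that the limit is then \eqref{formula}. The term
linear in $r$ was already known, with a remainder $O(1)$; see \cite[Sec.~3]{SM} and
\cite[Rem.~4.8]{GT}.
\end{remark}

\begin{remark}
The usual time delay is obtained in the same way. Under the hypotheses of Theorem \ref{main},
Lemma \ref{reduction} gives $\tau^{\rm in}_r(\varphi)=T^+_r(S\varphi)-T^+_r(\varphi)+o(1)$, so
\[
\tau^{\rm in}_r(\varphi)=r\big(\varphi,S^*[L_\Sigma(P),S]\varphi\big)
-\tfrac12\big(\varphi,S^*\big[\ii[Q^2,R_\Sigma(P)],S\big]\varphi\big)+o(1).
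\]
For the unit ball, $L_\Sigma(P)=|P|^{-1}$ commutes with $S$, and
$R_\Sigma(P)=G_\Sigma(P)=-\ln|P|$. Both time delays then converge to
$-(\varphi,S^*[A_0,S]\varphi)$, the value found in \cite{AC}.
\end{remark}

\begin{remark}\label{comparison}
Under Assumption \ref{balanced}, the difference of the two formulas \eqref{twoterms} is
\cite[Prop.~4.5]{GT}. There the whole integrand is written in the variable $r/t$, and one looks
for a single dominating function. For large times this uses the Hardy-type fact that
$|P|^{-\ell}(1+Q^2)^{-1}$ is bounded for $0<\ell<\frac12$. For small times it uses the unitarity
of $\ee^{\ii Q^2/2t}$ to replace $\one_\Sigma$ by $\one_\Sigma-1$, then a smooth cutoff $F$ and
an integral formula for $F(P+sQ)-F(P)$. The limit is finally identified by regularizing a
logarithmically divergent average.

Of these steps we retain only the use of unitarity, which becomes part of the exact identity
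\eqref{key} below. The two error terms in \eqref{key} are integrated in different variables, one
in $t$ and the other in $t/r$. Each has an obvious dominating function in its own variable,
which is why the other steps can be dropped.
\end{remark}

\appendix
\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\begin{proof}[Proof of Proposition \ref{expansion}]
(i) For $t\ne0$ set $U_t:=\ee^{\ii Q^2/2t}$ and $u_t:=(U_t-1)\psi$. The inequality
$|\ee^{\ii\theta}-1|\le\min\{2,|\theta|\}$ and dominated convergence give
\begin{equation}\label{u}
\|u_t\|\le\min\Big\{2\|\psi\|,\frac{\|Q^2\psi\|}{2|t|}\Big\},\qquad
\lim_{|t|\to\infty}\big\|2tu_t-\ii Q^2\psi\big\|=0.
\end{equation}
Expanding the square in the kernel $(2\pi\ii t)^{-d/2}\ee^{\ii(x-y)^2/2t}$ of
$\ee^{-\ii tH_0}$ \cite[Sec.~IX.7]{RS}, one finds
$|(\ee^{-\ii tH_0}\psi)(x)|^2=|t|^{-d}|(\cF U_t\psi)(x/t)|^2$. Integration over $r\Sigma$ yields
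the Alsholm-Kato formula in the form
\[
\big\|\one_\Sigma(Q/r)\ee^{-\ii tH_0}\psi\big\|^2=\big(U_t\psi,\one_\Sigma(tP/r)U_t\psi\big).
\]
The operators $\one_\Sigma(tP/r)$ and $k_{t/r}(P)$ differ by a scalar, and
$\|U_t\psi\|=\|\psi\|$. Therefore
\[
\big(U_t\psi,\one_\Sigma(tP/r)U_t\psi\big)-\big(\psi,\one_\Sigma(tP/r)\psi\big)
=\big(U_t\psi,k_{t/r}(P)U_t\psi\big)-\big(\psi,k_{t/r}(P)\psi\big).
\]
Inserting $U_t\psi=\psi+u_t$ on the right, we arrive at
\begin{align}
\big\|\one_\Sigma(Q/r)\ee^{-\ii tH_0}\psi\big\|^2
&=\big(\psi,\one_\Sigma(tP/r)\psi\big)\nonumber\\
&\quad+2\re\big(u_t,k_{t/r}(P)\psi\big)+\big(u_t,k_{t/r}(P)u_t\big).\label{key}
\end{align}

(ii) We integrate the three terms of \eqref{key} over $\R_\pm$.

By Tonelli's theorem, the first term gives $r(\psi,L_\Sigma(\pm P)\psi)$, which is finite.

The third term is bounded in modulus by $\|u_t\|^2$, which is integrable on $\R$ by \eqref{u}.
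For fixed $t$ it tends to $0$ as $r\to\infty$, because $k_\mu(P)\to0$ strongly as $\mu\to0$. Its
integral is thus finite and tends to $0$.

In the second term we substitute $t=\pm r\mu$. With $c$ given by Lemma \ref{window}.(a) for the
support of $\cF\psi$, the integral becomes
\[
\pm\int_{1/c}^c\frac{\dd\mu}\mu\,\re\big(2tu_t,k_{\pm\mu}(P)\psi\big)\Big|_{t=\pm r\mu}.
\]
By \eqref{u}, the scalar product is bounded by $\|Q^2\psi\|\,\|\psi\|$ and converges as
$r\to\infty$. The integral is therefore finite, and it tends to
\[
\pm\int_{1/c}^c\frac{\dd\mu}\mu\,\re\big(\ii Q^2\psi,k_{\pm\mu}(P)\psi\big)
=\pm\im\big(Q^2\psi,R_\Sigma(\pm P)\psi\big),
\]
where we used Fubini's theorem in the momentum representation. By \eqref{form}, this equals
$\mp\frac12(\psi,\ii[Q^2,R_\Sigma(\pm P)]\psi)$. The three contributions add up to
\eqref{twoterms}.
\end{proof}

\end{document}
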